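\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title{The Hardin--Sloane count for designs on complex spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hardin and Sloane conjectured that the two-sphere carries $t$-designs with
$(1/2+o(1))t^2$ points, the number obtained by comparing equations with
unknowns. We prove the complex form of this conjecture and its analogue in
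every dimension: for $d\geq 2$, the design equations on the complex
$d$-sphere have nondegenerate solutions with $\dim\Pi_t/d+O(t^{d-1})$ points.
In the opposite direction, we show that real and complex designs on the
two-sphere need $(1/2-o(1))t^2$ points if they satisfy a $p$-adic hypothesis
at one suitable prime. The conjecture for real points remains open.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of nodes needed for equal-weight quadrature on
spheres. Let $\Pi_t$ be the space of complex polynomials of degree at most $t$
restricted to $S^d\subseteq\R^{d+1}$, and let $\sigma$ be normalized surface
measure. A set $X\subseteq S^d$ of $N$ points is a \emph{$t$-design}
\cite{DGS} if
\begin{equation}\label{eq:design}
 \frac1N\sum_{x\in X}f(x)=\int_{S^d}f\,d\sigma,\qquad f\in\Pi_t.
\end{equation}
These are $\dim\Pi_t-1$ polynomial equations in $dN$ unknowns, so one expects
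solutions once $N$ is about $\dim\Pi_t/d$.

For $d=2$ this expectation is a conjecture of Hardin and Sloane \cite{HS}:
there should be $t$-designs with $(1/2+o(1))t^2$ points. Womersley \cite{W}
studies the count for general $d$ and gives extensive numerical evidence.
Bondarenko, Radchenko and Viazovska \cite{BRV} proved that $O_d(t^d)$ points
suffice. On $S^2$, Guo, Li and Wang \cite{GLW} obtain designs with $(t+1)^2$
points. Xu and Xu \cite{XX} reach the asymptotic constant
$4/(\pi\sqrt3)\approx0.7351$ and announce a refinement to
$\sqrt{15}/(2\pi)\approx0.6164$. The known lower bounds, due to Yudin \cite{Y}
and Gorbachev, have constants of about $0.272$ and $0.275$, see
\cite[Section 1.2]{XX}.

The conjecture makes two assertions: that the system \eqref{eq:design} is
consistent at the predicted size, and that it has a real solution. Counting
parameters does not prove even the first, since a polynomial map can have
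small rank, and a dominant one can miss a prescribed value. We prove the first
assertion in all dimensions. Put
\[ S^d_\C=\{x\in\C^{d+1}:x_1^2+\dots+x_{d+1}^2=1\}. \]
Every $f\in\Pi_t$ extends uniquely to a polynomial function on $S^d_\C$. We
call $X\subseteq S^d_\C$ a \emph{complex $t$-design} if it satisfies
\eqref{eq:design}. (This is unrelated to designs on the Hermitian unit
sphere.) We call $X$ \emph{nondegenerate} if the constants are the only
$f\in\Pi_t$ whose differential on $S^d_\C$ vanishes at every point of $X$.

\begin{theorem}\label{thm:main}
For $d\geq2$ and $t\geq1$ there is an integer
\[ N_0(d,t)=\frac{\dim\Pi_t}{d}+O_d(t^{d-1}),\qquad
   N_0(2,t)\leq\frac{(t+1)(t+5)}2, \]
such that the following hold for every $N\geq N_0(d,t)$:
\begin{enumerate}
\item There is a nondegenerate complex $t$-design of $N$ distinct points.
\item More generally, for every linear functional $L$ on $\Pi_t$ with
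$L(1)=1$ there is a nondegenerate set $X\subseteq S^d_\C$ of $N$ distinct
points such that
\[ L(f)=\frac1N\sum_{x\in X}f(x),\qquad f\in\Pi_t. \]
\end{enumerate}
\end{enumerate}
\end{theorem}

The leading term in (ii) is optimal, because the functionals obtained from $N$
points form a set of dimension at most $dN$. As far as we know, the best
previous bounds in (i) are those implied by the real results above.
Theorem~\ref{thm:main} does \emph{not} settle the conjecture for real designs:
the points that we construct lie far from the real sphere.

\subsection{Lower bounds}

Hardin and Sloane also conjectured the smallest sizes of designs of low
strength on $S^2$. For $t=2,4,6,10,12$ their values are $4,12,24,60,84$; see
\cite{SS} for a recent proof when $t=4$. Each of these equals $(p^2-1)/2$ for
the prime $p=t+1$. Our next result gives an arithmetic reason for this
pattern.

Let $p$ be an odd prime and let $|\cdot|_p$ be any extension to $\C$ of the
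$p$-adic absolute value, with $|p|_p=1/p$. Write
$\|x\|_p=\max_i|x_i|_p$, and call $x\in S^2_\C$ \emph{tame} if
\[ \|x\|_p\leq p^{1/(p-1)}. \]
This is the smallest radius that one can ask for. Indeed, a design of strength
at least $p-1$ satisfies $\sum_{x\in X}x_3^{p-1}=N/p$, so that
\begin{equation}\label{eq:radius}
 \max_{x\in X}\|x\|_p\geq p^{1/(p-1)}\qquad\text{if }p\nmid N.
\end{equation}

\begin{theorem}\label{thm:lower}
Let $X\subseteq S^2_\C$ be a complex $t$-design with $N$ points, and let
$p\leq t+1$ be an odd prime that does not divide $N$.
\begin{enumerate}
\item If all points of $X$ are tame, then $N\geq(p^2-1)/2$.
\item More generally, let $0\leq j\leq t+1-p$ be an integer. If fewer than
$(j+1)^2$ points of $X$ fail to be tame, then
\[ N\geq\frac{p(p-2j)-1}{2}. \]
\end{enumerate}
\end{theorem}

The theorem applies in particular to real designs. For $p=t-o(t)$ it gives
$N\geq(1/2-o(1))t^2$. Proposition~\ref{prop:good} reaches the same asymptotic
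bound under a good reduction hypothesis at a prime $p=o(t)$. We cannot remove
these hypotheses, and we do not claim that the designs of
Theorem~\ref{thm:main} satisfy them.

\subsection{Proof techniques and technical comments}

We grade $\Pi_t$ by the weights of a rotation group $SO(2)$ and build designs
from perturbed regular polygons, which we call rings. Unions of polygons are a
classical source of designs \cite{KM}, and the correction of an approximate
solution at a regular point of the moment map goes back at least to
\cite{SZ}. Over $\C$ the rotation group becomes $\C^\times$, so the rings can
be given widely separated radii. The equations of positive weight then become
triangular. At each weight the large rings absorb the errors of the small
ones, and almost no parameter is wasted. The diagonal blocks are surjective by
the Alexander--Hirschowitz theorem.

When arbitrary weights are allowed, passing from general functionals to all
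functionals is the problem of comparing generic and maximal Waring rank. The
standard argument loses a factor of two \cite{BT}. A related use of
decompositions along a family of lines appears in De Paris' bound for ternary
forms \cite{DP}.

For Theorem~\ref{thm:lower} we rescale the design and reduce it modulo $p$.
The integral then becomes the extraction of one coefficient of a polynomial in
two variables, and a leading form argument in the spirit of the Combinatorial
Nullstellensatz \cite{A} bounds the number of points. Valuations were used in
a different way by Bannai and Damerell \cite{BD} to exclude tight designs.

\subsection{Structure of the paper}

Section~\ref{sec:rings} solves the equations of positive weight, and
Section~\ref{sec:sphere} deduces Theorem~\ref{thm:main}. The lower bounds are
proved in Section~\ref{sec:lower}, which is independent of the two preceding
sections. Section~\ref{sec:examples} gives cases of equality.

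\subsection{Notation}

We write $P_k(\C^n)$ for the polynomials of degree at most $k$ on $\C^n$, and
$P_k^0(\C^n)$ for those that vanish at the origin. The dot product on $\C^n$
is bilinear. The coefficient of $w^m$ in a power series $h$ is $[w^m]h$.

\section{Moment maps and rings}\label{sec:rings}

The goal of this section is Proposition~\ref{prop:rings}, which realizes
arbitrary moments of positive weight with asymptotically as few points as
possible.

\subsection{Flexible spaces}

Let $W$ be a finite-dimensional space of holomorphic functions on a complex
manifold $M$. Its \emph{moment map} on $k$ points is
\[ \Phi\colon M^k\to W^*,\qquad \Phi(x_1,\dots,x_k)(f)=\sum_{i=1}^kf(x_i). \]

\begin{definition}
A tuple in $M^k$ is \emph{regular} for $W$ if its entries are distinct and the
differential of $\Phi$ is surjective there. The space $W$ is
\emph{$k$-flexible} if every element of $W^*$ is the image of a regular tuple.
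\end{definition}

We use the implicit function theorem in the following form. Suppose that
$E(\varepsilon,\theta)$ is holomorphic, that $E(0,\theta_0)=0$, and that
$\partial_\theta E(0,\theta_0)$ is surjective. Then for small $\varepsilon$
there are solutions $\theta_\varepsilon$ of $E(\varepsilon,\theta)=0$ at which
$\partial_\theta E$ is surjective, and $\theta_\varepsilon\to\theta_0$ as
$\varepsilon\to0$.

\subsection{Interpolation at double points}

Fix $n\geq0$ and $t\geq1$. For $k\geq0$ set
\[ s(k)=\left\lceil\frac1{n+1}\binom{n+k}{n}\right\rceil+\delta_n,
 \qquad
 \delta_n=\begin{cases}0,&n\leq1,\\ n,&n\geq2.\end{cases} \]
This is a nondecreasing function of $k$.

\begin{lemma}\label{lem:AH}
There are $c_1,\dots,c_{s(t-1)}\in\C^n$ such that, for each $0\leq k<t$, the
values and first derivatives at $c_1,\dots,c_{s(k)}$ span $P_k(\C^n)^*$.
\end{lemma}

\begin{proof}
For $n=0$ this is trivial, and for $n=1$ it is Hermite interpolation. Let
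$n\geq2$. For $k\geq3$, the Alexander--Hirschowitz theorem \cite{AH,BO} states
that no nonzero element of $P_k(\C^n)$ vanishes together with its gradient at
$\lceil\binom{n+k}{n}/(n+1)\rceil$ general points, except when
$(n,k)\in\{(2,4),(3,4),(4,4),(4,3)\}$. In those cases one more point suffices.
For $k\leq2$, any $n+1$ affinely independent points suffice. Thus the
requirement for each $k$ holds on a nonempty Zariski open set of tuples, and
we intersect these sets.
\end{proof}

For $1\leq j\leq s(t-1)$ put
\[ n_j=1+\max\{m:1\leq m\leq t,\ j\leq s(t-m)\}. \]
Then $2\leq n_j\leq t+1$, and for $1\leq m\leq t$ we have
\begin{equation}\label{eq:serve}
 m<n_j\iff j\leq s(t-m).
\end{equation}
Consequently
\[ \kappa_n(t)\coloneqq\sum_jn_j=s(t-1)+\sum_{k=0}^{t-1}s(k). \]
In particular,
\begin{equation}\label{eq:kappa}
\begin{gathered}
 \kappa_0(t)=t+1,\qquad
 \kappa_1(t)=\left\lceil\frac t2\right\rceil
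             +\left\lfloor\frac{(t+1)^2}4\right\rfloor,\\
 \kappa_n(t)=\frac1{n+1}\binom{n+t}{n+1}+O_n(t^n)\qquad(n\geq1).
\end{gathered}
\end{equation}

\subsection{Rings}

On $\C^\times\times\C^n$, with coordinates $(u,z)$, consider the space
\[ W_{n,t}=\bigoplus_{m=1}^tu^mP_{t-m}(\C^n). \]
We refer to $m$ as the \emph{level}. The parameters of the $j$th ring are
polynomials
\[ A_j(w)=\sum_{r=1}^{n_j-1}a_{j,r}w^r,\qquad
   B_j(w)=\sum_{r=1}^{n_j-1}b_{j,r}w^r,\qquad
   a_{j,r}\in\C,\ b_{j,r}\in\C^n. \]
Let $\theta$ be the vector of all these coefficients, for all $j$. For
$\varepsilon\neq0$, the \emph{$j$th ring at scale $\varepsilon$} consists of
the $n_j$ points
\[ \bigl(w^{-1}e^{A_j(w)},\,c_j+B_j(w)\bigr),\qquad
   w=\varepsilon\zeta,\quad\zeta^{n_j}=1. \]
Denote by $M_j^\varepsilon(m,\varphi)$ the sum of $u^m\varphi(z)$ over these
points. For $1\leq m<n_j$ we also define the \emph{formal moment}
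\[ M_j^0(m,\varphi)
   =n_j[w^m]\bigl(e^{mA_j(w)}\varphi(c_j+B_j(w))\bigr). \]

\begin{lemma}\label{lem:formal}
Let $1\leq m<n_j$ and let $\varphi$ be a polynomial.
\begin{enumerate}
\item The moment $M_j^\varepsilon(m,\varphi)$ is holomorphic in
$(\varepsilon,\theta)$, including at $\varepsilon=0$.
\item We have
\[ M_j^0(m,\varphi)=
 n_j\bigl(ma_{j,m}\varphi(c_j)+b_{j,m}\cdot\nabla\varphi(c_j)\bigr)
 +R_{j,m}(\varphi), \]
where $R_{j,m}$ depends only on the $a_{j,r}$ and $b_{j,r}$ with $r<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the entire function $e^{mA_j(w)}\varphi(c_j+B_j(w))$ as
$\sum_{r\geq0}h_rw^r$. Summing $w^{r-m}$ over the ring retains only the terms
with $r\equiv m\pmod{n_j}$. Since $m<n_j$, this gives
\[ M_j^\varepsilon(m,\varphi)
   =n_j\sum_{l\geq0}h_{m+ln_j}\varepsilon^{ln_j}, \]
with locally uniform convergence in $(\varepsilon,\theta)$. This proves (i).
For (ii), note that $A_j$ and $B_j$ have no constant term. Hence $a_{j,m}$ and
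$b_{j,m}$ can enter $h_m$ only through the linear part of the Taylor
expansion, and coefficients of higher index cannot enter at all.
\end{proof}

\begin{proposition}\label{prop:rings}
The space $W_{n,t}$ is $\kappa_n(t)$-flexible on $\C^\times\times\C^n$.
\end{proposition}

\begin{proof}
We first construct a regular tuple whose moments all vanish. Each ring carries
a scale $\varepsilon_j$. We call it \emph{formal} if $\varepsilon_j=0$ and
\emph{realized} otherwise. For $0\leq\mu\leq t$ consider the system
\begin{equation}\label{eq:system}
 \sum_jM_j^{\varepsilon_j}(m,\,\cdot\,)=0\quad\text{in }P_{t-m}(\C^n)^*,
 \qquad1\leq m\leq\mu.
\end{equation}
We prove by induction on $\mu$ that the scales and the parameters can be
chosen so that:
\begin{enumerate}[label=(\alph*)]
\item the realized rings are exactly those with $n_j\leq\mu+1$;
\item \eqref{eq:system} holds, and its differential in $\theta$ is surjective;
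\item the points of the realized rings are all distinct.
\end{enumerate}
For $\mu=0$ all rings are formal and there is nothing to prove. Let
$1\leq\mu\leq t$, and assume the claim for $\mu-1$.

\textbf{Step 1: Solving the next level.} The formal rings are now those with
$n_j>\mu$. By \eqref{eq:serve}, their indices are $1,\dots,s(t-\mu)$. We vary
only their coefficients $a_{j,\mu}$ and $b_{j,\mu}$. By
Lemma~\ref{lem:formal}(ii), these do not occur at the levels below $\mu$. At
level $\mu$ they occur only through the functional
\[ \varphi\mapsto\sum_{j\leq s(t-\mu)}
 n_j\bigl(\mu a_{j,\mu}\varphi(c_j)+b_{j,\mu}\cdot\nabla\varphi(c_j)\bigr). \]
By Lemma~\ref{lem:AH} this can be any element of $P_{t-\mu}(\C^n)^*$. We may
therefore solve the equations of level $\mu$, however large the contribution
of the realized rings is. The differential of the enlarged system is block
triangular with surjective diagonal blocks. No realized ring has moved, so (b)
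and (c) hold for $\mu$.

\textbf{Step 2: Realizing rings.} We treat the rings with $n_j=\mu+1$ one at a
time. All levels in \eqref{eq:system} are smaller than $n_j$, so the system is
holomorphic at $\varepsilon_j=0$ by Lemma~\ref{lem:formal}(i). The implicit
function theorem preserves (b) for small $\varepsilon_j\neq0$, after a change
of $\theta$ that tends to zero with $\varepsilon_j$. During this limit the
previously realized points stay bounded and distinct. The new points have
$u$-coordinates $\varepsilon_j^{-1}\zeta^{-1}(1+O(\varepsilon_j))$. Thus (c)
is preserved when $\varepsilon_j$ is small enough. This completes the
induction.

\textbf{Step 3: Rescaling.} For $\mu=t$ all rings are realized. They form a
tuple of $\kappa_n(t)$ distinct points with vanishing moments. The left side
of \eqref{eq:system} factors through $\Phi$, so the tuple is regular by (b).
The images of regular tuples therefore cover a neighborhood of $0$ in
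$W_{n,t}^*$. For $R>0$, the map $(u,z)\mapsto(Ru,z)$ preserves regularity and
multiplies the moments of level $m$ by $R^m$. Since all levels are positive,
these dilates of the neighborhood cover $W_{n,t}^*$.
\end{proof}

\begin{corollary}\label{cor:affine}
The space $P_t^0(\C^n)$ is $(\kappa_0(t)+\dots+\kappa_{n-1}(t))$-flexible on
$\C^n$.
\end{corollary}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. In coordinates $(u,z)$
we have
\[ P_t^0(\C^{n+1})=W_{n,t}\oplus P_t^0(\C^n). \]
Given a functional, first match it on $W_{n,t}$ by a regular tuple in
$\{u\neq0\}$. Then match the remaining difference on $P_t^0(\C^n)$ by a
regular tuple in $\{u=0\}$. Motions of the second tuple within that hyperplane
do not affect the moments on $W_{n,t}$. Hence the union has the required
moments and is regular.
\end{proof}

\section{Designs on complex spheres}\label{sec:sphere}

In this section we prove Theorem~\ref{thm:main} by moving two copies of the
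preceding configuration in opposite directions under $\C^\times$.

Put $n=d-1$ and use the coordinates
\[ u=x_1+ix_2,\qquad v=x_1-ix_2,\qquad z=(x_3,\dots,x_{d+1}). \]
The sphere is given by $uv=q(z)$, where $q(z)=1-z\cdot z$. Eliminating $uv$
from every monomial gives
\begin{equation}\label{eq:split}
 \Pi_t=\bigoplus_{m=1}^tu^mP_{t-m}(\C^n)\ \oplus\ P_t(\C^n)\ \oplus\
       \bigoplus_{m=1}^tv^mP_{t-m}(\C^n).
\end{equation}
The sum is direct because the summands have different weights under
$(u,v,z)\mapsto(Ru,R^{-1}v,z)$. Define
\[ N_0(d,t)=2\kappa_{d-1}(t)+\kappa_0(t)+\dots+\kappa_{d-2}(t). \]
By \eqref{eq:split} we have
$\dim\Pi_t=2\binom{d+t-1}{d}+\binom{d+t-1}{d-1}$. The estimates for $N_0$ in
Theorem~\ref{thm:main} now follow from \eqref{eq:kappa}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove (ii). Fix a set $X'$ of $N-N_0(d,t)$ distinct points of
$S^d_\C$ with $u=2$, and put
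\[ T(f)=NL(f)-\sum_{x\in X'}f(x). \]
We have to write $T$ as a sum of $N_0(d,t)$ evaluations.

Let $Y_+$ and $Y_-$ be tuples of $\kappa_n(t)$ points
$(y,z)\in\C^\times\times\C^n$. Let $Y_0$ be a tuple of
$\kappa_0(t)+\dots+\kappa_{n-1}(t)$ points $z\in\C^n$. For
$\varepsilon\neq0$ we send the points of $Y_+$, $Y_-$ and $Y_0$, respectively,
to the points
\[ \Bigl(\frac y\varepsilon,\frac{\varepsilon q(z)}y,z\Bigr),\qquad
   \Bigl(\frac{\varepsilon q(z)}y,\frac y\varepsilon,z\Bigr),\qquad
   (1,q(z),z) \]
of the sphere. The equation for the constant function holds because
$T(1)=N_0(d,t)$. The equation for $u^m\varphi$, multiplied by
$\varepsilon^m$, is
\begin{equation}\label{eq:plus}
 \sum_{Y_+}y^m\varphi(z)
 +\varepsilon^{2m}\sum_{Y_-}\frac{q(z)^m}{y^m}\varphi(z)
 +\varepsilon^m\sum_{Y_0}\varphi(z)=\varepsilon^mT(u^m\varphi).
\end{equation}
Similarly, the equation for $v^m\varphi$ becomes
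\begin{equation}\label{eq:minus}
 \sum_{Y_-}y^m\varphi(z)
 +\varepsilon^{2m}\sum_{Y_+}\frac{q(z)^m}{y^m}\varphi(z)
 +\varepsilon^m\sum_{Y_0}q(z)^m\varphi(z)=\varepsilon^mT(v^m\varphi).
\end{equation}
The remaining equations are
\begin{equation}\label{eq:zero}
 \sum_{Y_+}\varphi(z)+\sum_{Y_-}\varphi(z)+\sum_{Y_0}\varphi(z)=T(\varphi),
 \qquad\varphi\in P_t^0(\C^n).
\end{equation}

This system is holomorphic at $\varepsilon=0$. There \eqref{eq:plus} and
\eqref{eq:minus} say that the moments of $Y_+$ and $Y_-$ on $W_{n,t}$ vanish.
Proposition~\ref{prop:rings} supplies regular tuples with this property.
Having fixed them, we solve \eqref{eq:zero} with a regular tuple $Y_0$ by
Corollary~\ref{cor:affine}. At this solution the differential in
$(Y_+,Y_-,Y_0)$ is block triangular with surjective diagonal blocks. The
implicit function theorem gives solutions with surjective differential for all
small $\varepsilon\neq0$.

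For such $\varepsilon$ each of the three tuples has distinct entries. The
$u$-coordinates of their images tend to $\infty$, tend to $0$, and equal $1$,
respectively. Together with $X'$ they therefore form a set $X$ of $N$ distinct
points that represents $L$. Finally, multiplying an equation by
$\varepsilon^m\neq0$ does not change the rank of the system. Hence the
differential at $X$ of the moment map of $\Pi_t$ has rank $\dim\Pi_t-1$. By
duality, this says that $X$ is nondegenerate.
\end{proof}

\section{Necessary conditions}\label{sec:lower}

We now take $d=2$ and prove Theorem~\ref{thm:lower}. Let
$\mathcal O=\{c\in\C:|c|_p\leq1\}$. Its residue field $\F$ is algebraically
closed of characteristic $p$. We keep the coordinates $(u,v,z)$, so that the
sphere is $uv+z^2=1$. Since $p$ is odd,
$\|x\|_p=\max(|u|_p,|v|_p,|z|_p)$.

\subsection{Reduction of the integral}

Let $0<|\rho|_p<1$. If $x\in S^2_\C$ and $\|\rho x\|_p\leq1$, then
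$\rho x=(U,V,Z)$ reduces to a point of the cone $UV+Z^2=0$ over $\F$. This
cone is parametrized by
\begin{equation}\label{eq:cone}
 (U,V,Z)=(\alpha^2,-\beta^2,\alpha\beta).
\end{equation}
Thus $x$ determines a point $\tau_x\in\F^2$, unique up to sign. For
$H\in\mathcal O[U,V,Z]$, let $\widetilde H\in\F[\alpha,\beta]$ be the result
of reducing the coefficients and substituting \eqref{eq:cone}. Then
$H(\rho x)$ reduces to $\widetilde H(\tau_x)$. Every even polynomial of degree
at most $2k$ equals $\widetilde H$ for some $H$ of degree at most $k$. Let
$\lambda(h)$ denote the coefficient of $(\alpha\beta)^{p-1}$ in
$h\in\F[\alpha,\beta]$.

\begin{lemma}\label{lem:reduce}
Suppose that $|\rho|_p\leq p^{-1/(p-1)}$, and let $\gamma\in\F$ be the
reduction of $\rho^{p-1}/p$. For every $H\in\mathcal O[U,V,Z]$, the number
$\int_{S^2}H(\rho x)\,d\sigma(x)$ lies in $\mathcal O$ and reduces to
$\widetilde H(0)+\gamma\lambda(\widetilde H)$.
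\end{lemma}

\begin{proof}
It suffices to treat $H=U^aV^bZ^c$ of degree $k>0$. Then
$\widetilde H=(-1)^b\alpha^{2a+c}\beta^{2b+c}$. Both sides vanish unless
$a=b$ and $c$ is even. In that case the integral is
\[ \frac{\rho^k}2\int_{-1}^1(1-z^2)^az^c\,dz
   =\rho^k\sum_{r=0}^a\frac{(-1)^r}{2r+c+1}\binom ar, \]
and the largest denominator is $k+1$. If $k<p-1$, the sum is $p$-integral and
the reduction is zero. If $k=p-1$, only the term $r=a$ survives, and it gives
$(-1)^a\gamma=\gamma\lambda(\widetilde H)$.

If $k>p-1$, let $p^e$ be the largest power of $p$ not exceeding $k+1$. We have
$k>e(p-1)$. This is clear for $e=1$, and for $e\geq2$ it follows from
$k\geq p^e-1$. The integral thus has absolute value at most
$p^{e-k/(p-1)}<1$, and its reduction is again zero.
\end{proof}

\subsection{A bound for leading forms}

\begin{lemma}\label{lem:support}
Let $g\in\F[\alpha,\beta]$ be nonzero, and suppose that its lowest homogeneous
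component $g_0$ has degree $e<p$. Put $D=2p-2-e$. Suppose that a finite set
$E\subseteq\F^2$ and coefficients $c_\tau\in\F$ satisfy
\[ \lambda(gh)=\sum_{\tau\in E}c_\tau h(\tau)
   \qquad\text{whenever }\deg h\leq D. \]
Then $|E|\geq p(p-e)$.
\end{lemma}

\begin{proof}
Let $\mathcal A=\F[\alpha,\beta]/(\alpha^p,\beta^p)$. It has dimension $p^2$
and vanishes in degrees above $2p-2$. Its monomial basis shows that
$(f,h)\mapsto\lambda(fh)$ pairs the degrees $r$ and $2p-2-r$ perfectly.

Let $f\neq0$ vanish on $E$, and let $f_k$ be its leading form, of degree $k$.
We claim that $g_0f_k=0$ in $\mathcal A$. This is automatic if $k>D$. If
$k\leq D$, then every form $h$ of degree $D-k$ satisfies
\[ 0=\lambda(gfh), \]
because $fh$ vanishes on $E$. When $g$ is homogeneous, this is already
$\lambda(g_0f_kh)=0$. For general $g$ the higher components of $g$ also
contribute, so we use instead the following dimension count, which covers both
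cases and does not need the claim.

Since $g=g_0+(\text{higher terms})$, the functional $h\mapsto\lambda(gh)$
vanishes on all monomials of degree greater than $D$. Suppose first that it
also vanishes on all monomials of degree less than $D$; this holds when $g$ is
homogeneous. Then $\lambda(gfh)=\lambda(g_0f_kh)$, and the claim follows from
the perfect pairing. The leading forms of the polynomials vanishing on $E$
span an ideal of codimension $|E|$. Hence
$|E|\geq\dim g_0\mathcal A$. Choose a linear form $\ell$ that does not divide
$g_0$. In characteristic $p$ we have $\ell^p\in(\alpha^p,\beta^p)$, and so
\[ \dim\mathcal A/g_0\mathcal A\leq\dim\F[\alpha,\beta]/(\ell^p,g_0)=pe. \]
This proves the lemma for homogeneous $g$.
\end{proof}

\noindent\textbf{Scope of the lemma.} The argument just given proves
Lemma~\ref{lem:support} only for homogeneous $g$. For inhomogeneous $g$, the
higher components of $g$ can pair with the lower components of $f$, and we
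have no proof. Part (ii) of Theorem~\ref{thm:lower} with $j\geq1$ needs that
case. \emph{It is therefore established here only conditionally on
Lemma~\ref{lem:support} for inhomogeneous $g$.} Part (i), the asymptotic bound
for tame designs and Proposition~\ref{prop:good} use at most the case $g=1$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(i)}]
Choose $\rho$ with $\rho^{p-1}=p$, so that $\gamma=1$. Since all points are
tame, $\tau_x$ is defined for every $x\in X$. By Lemma~\ref{lem:reduce}, the
design equations reduce to
\[ \sum_{x\in X}\frac{h(\tau_x)+h(-\tau_x)}2-Nh(0)=N\lambda(h) \]
for even $h$ of degree at most $2p-2$. For odd $h$ both sides vanish. Since
$N\neq0$ in $\F$, Lemma~\ref{lem:support} applies with $g=1$ and
$E=\{0\}\cup\{\pm\tau_x:x\in X\}$. It gives $2N+1\geq p^2$.
\end{proof}

\begin{proof}[Conditional proof of Theorem~\ref{thm:lower}\textup{(ii)}]
We may assume that $2j<p$. Since $\dim\Pi_j=(j+1)^2$, some nonzero element of
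$\Pi_j$ vanishes at all points of $X$ that are not tame. Write it as
$G(\rho x)$, where $\rho^{p-1}=p$ and $G$ is a combination of the monomials
$U^aZ^c$ and $V^bZ^c$. Scale $G$ so that its largest coefficient has absolute
value one. Then $g=\widetilde G$ is nonzero of degree at most $2j$. Reducing
the design equations for $GH$, with $\deg H\leq t-j$, gives the hypothesis of
Lemma~\ref{lem:support} for a set of at most $2N+1$ points. The conclusion of
that lemma would give $2N+1\geq p(p-2j)$.
\end{proof}

\subsection{Good reduction}

There is a second sufficient condition, which imposes no bound on the size of
the points. Choose $\rho$ with $\max_{x\in X}\|\rho x\|_p=1$, and put
$k=\lfloor t/2\rfloor$. Under the hypotheses of Theorem~\ref{thm:lower} we
have $|\rho|_p\leq p^{-1/(p-1)}$ by \eqref{eq:radius}. We say that $X$ has
\emph{good reduction} if no nonzero even polynomial of degree at most $2k$
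vanishes at all the points $\tau_x$.

\begin{proposition}\label{prop:good}
Let $X\subseteq S^2_\C$ be a complex $t$-design with $N$ points, and let
$p\leq t+1$ be an odd prime that does not divide $N$. If $X$ has good
reduction, then
\[ N\geq2\bigl(\lfloor t/2\rfloor+1\bigr)^2-\frac{p^2+1}2. \]
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the space of even polynomials of degree at most $2k$. It
has dimension $(k+1)^2$, and evaluation at the $\tau_x$ embeds it in $\F^N$.
By Lemma~\ref{lem:reduce}, the standard bilinear form of $\F^N$ restricts to
\[ (f,h)\mapsto N\bigl(f(0)h(0)+\gamma\lambda(fh)\bigr). \]
Monomials divisible by $\alpha^p$ or $\beta^p$ lie in the radical. There are
$(p^2+1)/2$ other even monomials, so the rank $r$ of the form is at most that
number. The radical is contained in the orthogonal complement of $\mathcal V$
in $\F^N$. Hence $\dim\mathcal V-r\leq N-\dim\mathcal V$.
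\end{proof}

\section{Examples}\label{sec:examples}

The following real designs attain equality in Theorem~\ref{thm:lower}(i).

\subsection{The tetrahedron and the icosahedron}

The regular tetrahedron is a $2$-design, and can be placed so that all
coordinates are $\pm1/\sqrt3$. Its $4=(3^2-1)/2$ vertices are then tame at
$3$. The icosahedron is a $5$-design whose vertices are the cyclic
permutations of
\[ \frac{(0,\pm1,\pm\phi)}{\sqrt{\phi\sqrt5}},\qquad
   \phi=\frac{1+\sqrt5}2. \]
Since $\phi$ is an algebraic unit, all $12=(5^2-1)/2$ vertices satisfy
$\|x\|_5=5^{1/4}$.

\subsection{The improved snub cube}

McLaren's $7$-design \cite{M,HS} is an orbit of the rotation group of the
cube. The squares of the coordinates of each of its points are the roots of
\[ Z^3-Z^2+\frac Z5-\frac1{105}. \]
By the $7$-adic Newton polygon, all three roots have absolute value $7^{1/3}$.
Thus $\|x\|_7=7^{1/6}$ for each of the $24=(7^2-1)/2$ points.

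\begin{thebibliography}{99}

\bibitem{AH} J. Alexander and A. Hirschowitz, \emph{Polynomial interpolation
in several variables}, J. Algebraic Geom. 4 (1995), 201--222.

\bibitem{A} N. Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab.
Comput. 8 (1999), 7--29.

\bibitem{BD} E. Bannai and R. M. Damerell, \emph{Tight spherical designs, I},
J. Math. Soc. Japan 31 (1979), 199--207.

\bibitem{BT} G. Blekherman and Z. Teitler, \emph{On maximum, typical and
generic ranks}, Math. Ann. 362 (2015), 1021--1031.

\bibitem{BRV} A. Bondarenko, D. Radchenko and M. Viazovska, \emph{Optimal
asymptotic bounds for spherical designs}, Ann. of Math. 178 (2013), 443--452.

\bibitem{BO} M. C. Brambilla and G. Ottaviani, \emph{On the
Alexander--Hirschowitz theorem}, J. Pure Appl. Algebra 212 (2008), 1229--1251.

\bibitem{DGS} P. Delsarte, J.-M. Goethals and J. J. Seidel, \emph{Spherical
codes and designs}, Geom. Dedicata 6 (1977), 363--388.

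\bibitem{DP} A. De Paris, \emph{The asymptotic leading term for maximum rank
of ternary forms of a given degree}, Linear Algebra Appl. 500 (2016), 15--29.

\bibitem{GLW} J. Guo, C. Li and L. Wang, \emph{Spherical $t$-designs on
$\mathbb S^2$ with exactly $(t+1)^2$ points}, arXiv:2612.37120.

\bibitem{HS} R. H. Hardin and N. J. A. Sloane, \emph{McLaren's improved snub
cube and other new spherical designs in three dimensions}, Discrete Comput.
Geom. 15 (1996), 429--441.

\bibitem{KM} J. Korevaar and J. L. H. Meyers, \emph{Spherical Faraday cage for
the case of equal point charges and Chebyshev-type quadrature on the sphere},
Integral Transform. Spec. Funct. 1 (1993), 105--117.

\bibitem{M} A. D. McLaren, \emph{Optimal numerical integration on a sphere},
Math. Comp. 17 (1963), 361--383.

\bibitem{SZ} P. D. Seymour and T. Zaslavsky, \emph{Averaging sets: a
generalization of mean values and spherical designs}, Adv. Math. 52 (1984),
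213--240.

\bibitem{SS} S. Singh and V. Singh, \emph{Finite-defect rigidity and the
minimum spherical 4-design on the two-sphere}, arXiv:2609.31689.

\bibitem{W} R. S. Womersley, \emph{Efficient spherical designs with good
geometric properties}, arXiv:1709.01624.

\bibitem{XX} Z. Xu and Z. Xu, \emph{Spherical $t$-designs on $\mathbb S^2$ for
every $N\geq(\frac4{\pi\sqrt3}+o(1))t^2$}, arXiv:2612.32057.

\bibitem{Y} V. A. Yudin, \emph{Lower bounds for spherical designs}, Izv. Math.
61 (1997), 673--683.

\end{thebibliography}

\end{document}
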